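\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm, natbib, float, algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximizing Common Independent Sets in Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider matroid intersection in a stream whose elements expire in the order in which they arrived. The algorithm has little memory, sees the matroids only through independence queries on the elements it stores, and must report a large common independent set among the unexpired elements. Without expirations, greedy is a $k$-approximation for $k$ matroids. With expirations, all previously published guarantees in near-linear space lose a further constant factor.

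We show that this loss can be avoided. We give a deterministic $(k+\eps)$-approximation for the intersection of $k$ arbitrary matroids, and more generally for $k$-matchoids. It stores $O_{k,\eps}(r)$ elements, where $r$ bounds the size of a solution, whatever the length of the window. The algorithm compares averages of the dual solutions of several greedy runs. Its analysis rests on a stability lemma for sequences of low-rank sets that holds in every matroid.

For two matroids and weights in $[1,W]$ we obtain a $(2+\eps)$-approximation that stores $O_\eps(r\log 2W)$ elements, and this dependence on $r$ and $W$ is necessary. The dependence on $1/\eps$ in both results is doubly exponential.
\end{abstract}

\section{Introduction}

We study how to select a large feasible set from the most recent elements of a stream. Feasibility is given by several matroids. Two matroids already describe assignments with nested capacities, branchings in a directed network, and forests with a limit on the number of edges of each color. When old data become irrelevant, the solution should be drawn from a \emph{window} consisting of the last $L$ arrivals, and $L$ may be far larger than the available memory.

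If nothing expires, one can accept every element that keeps the current set feasible. This greedy rule is a $k$-approximation for $k$ matroids. It fails in a window, because an element may be rejected on account of others that expire before it does.

The standard remedy is to run greedy from several starting times and to forget a starting time when its two neighbors have solutions of nearly the same size. This loses a constant factor. Even for bipartite matching, where both matroids are partition matroids, the best published ratio in near-linear space has been $3+\eps$ since the work of \citet{CMS13}, against $2$ without expirations. For general matroids the published ratios are larger still. We ask whether expirations force any loss at all in the approximation ratio of matroid intersection.

\subsection*{Main contributions}

We give a deterministic algorithm, called \emph{Averaged Greedy}, with ratio $k+\eps$ for every $k$-matchoid (Theorem~\ref{th:main}). This class contains all intersections of $k$ matroids. The algorithm stores $O_{k,\eps}(r)$ elements and answers all window lengths at once. For $k=2$ the ratio cannot be improved in near-linear space, even without expirations (Section~\ref{sec:examples}).

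The elements spanned by a greedy solution form a dual certificate, which only grows with time. To forget a starting time, we show that the \emph{average} certificate of some earlier runs is nearly contained in the average certificate of some later runs. The later runs then serve every window that starts in between, whatever arrives next. Each such guarantee is derived from exact greedy runs, so the errors of successive deletions do not add up.

General matroids raise two difficulties. First, a certificate is a flat and has no coordinates. The rank of the set on which two certificates differ says little about how close they are, and the oracle cannot intersect flats. We measure an average of flats by the largest squared norm that it has on an independent set. A parallelogram inequality for this quantity shows that every long sequence of flats has two blocks with close averages (Lemma~\ref{lem:stable}).

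Second, closeness depends on elements that were discarded long before we know which runs will be compared. We therefore keep, for each set of live runs, a basis of the elements that all of those runs spanned on arrival. These \emph{witnesses} stand in for the discarded elements in every later comparison.

We extend the result to the weighted intersection of two matroids, with ratio $2+\eps$ (Theorem~\ref{th:weighted}).

\subsection*{Related literature}

The sliding-window model is due to \citet{DGIM02}. Keeping a few runs of an insertion-only algorithm is the smooth histogram method of \citet{BO07}, and our algorithm has the same outline. \citet{KR22} extend the method to subadditive objectives, at the cost of a factor of at least $2$. \citet{CNZ16} apply it to monotone submodular maximization under $k$ matroids and obtain the ratio $4k+(16+\eps)k^2$. We know of no sliding-window algorithm for general matroid intersection other than those given by such reductions. \citet{ELVZ17} treat submodular objectives under a cardinality constraint.

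The closest work concerns matchings. After the $(3+\eps)$-approximation of \citet{CMS13}, the weighted case was brought to $3.5+\eps$ by \citet{BBM21} and to $3+\eps$ by \citet{ADKN23}. The latter guarantee was recently extended to $b$-matchings \citep{bmatch}. \citet{ADKN23} also reach $2+\eps$, but with space $\widetilde O(\sqrt{nL})$ on $n$ vertices.

Without expirations, \citet{GJS21} give a $(2+\eps)$-approximation for the weighted intersection of two matroids. \citet{DG26} reduce the weighted problem to the unweighted one, following \citet{GP13} and \citet{BDL21} for matchings. Section~\ref{sec:weighted} is their reduction, which we prove in the form needed for windows.

Two ideas in our analysis are familiar from other settings. Lemma~\ref{lem:stable} is an energy-increment argument of the kind used for regularity lemmas \citep{FK99}; in a free matroid it reduces to the usual statement about dyadic averages of bounded vectors. Building one dual solution from values recorded on arrival and from final values, with monotonicity linking the two, is a technique used by \citet{ABJS18} for online matching with departures.

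\section{Model}

Distinct elements $e_1,e_2,\dots$ arrive one at a time. A \emph{$k$-matchoid} is a collection of matroids $M_i$ on sets $E_i$ of elements, such that each element belongs to at least one and at most $k$ of the $E_i$. A set $I$ is \emph{feasible} if $I\cap E_i$ is independent in $M_i$ for every $i$. Taking $k$ matroids on the whole stream gives matroid intersection. Taking one matroid of rank one for each vertex gives matchings in hypergraphs whose edges have size at most $k$.

An element arrives with the names of the matroids that contain it. The algorithm may query the independence of any set of elements that it currently stores, including the arriving element and expired ones. A discarded element cannot be read again. We measure memory by the number of stored elements. Apart from them, our algorithms keep a proportional number of time stamps and pointers.

Let $\OPT(s,t)$ be the largest size of a feasible subset of $\{e_s,\dots,e_t\}$. After the arrival of $e_t$, the algorithm may be given any \emph{query} $s\le t$, and must return a feasible subset of $\{e_s,\dots,e_t\}$. It is an \emph{$\alpha$-approximation with bound $r$} if the answer has size at least $\OPT(s,t)/\alpha$ whenever $\OPT(s,t)\le r$. A window of length $L$ is the query $s=\max(1,t-L+1)$, and for matroid intersection one may take $r$ to be the smallest of the ranks.

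It helps to combine all the matroids into one. A \emph{slot} of $e$ is a pair $(e,i)$ with $e\in E_i$, and $\widehat I$ is the set of slots of the elements of $I$. Let $N$ be the direct sum of the $M_i$, viewed as a matroid on slots. Then $I$ is feasible if and only if $\widehat I$ is independent in $N$. We write $\rho$ for the rank function of $N$, and $\rho(X\mid Y)=\rho(X\cup Y)-\rho(Y)$. For a nonnegative function $y$ on a finite set of slots, the optimality of the greedy algorithm in one matroid \citep{Edm71} gives
\begin{equation}\label{eq:layers}
\max_{J\text{ independent}}\ \sum_{x\in J}y(x)=\int_0^\infty \rho(\{y>\theta\})\,d\theta .
\end{equation}

\emph{Run $a$} starts from the empty set, reads $e_a,e_{a+1},\dots$, and accepts each element that keeps its set feasible. Let $G_a(t)$ be its set after time $t$, and let $F_a(t)=\spn(\widehat{G_a(t)})$. We use two properties.
\begin{itemize}
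\item[(G1)] $F_a(t)$ grows with $t$ and has rank at most $k|G_a(t)|$.
\item[(G2)] For every $j\ge a$, some slot of $e_j$ lies in $F_a(j)$.
\end{itemize}
For (G2), an accepted element has all its slots in $F_a(j)$, and a rejected element is spanned in a matroid that rejects it. Together the two properties give $\OPT(a,t)\le k|G_a(t)|$.

A small matching instance shows why sizes alone are not enough. Let the stream of edges be $uv,\,ux,\,vy,\,vz,\,zw$. At time $4$, runs $1$ and $4$ each hold one edge, so a comparison of sizes would forget runs $2$ and $3$. At time $5$, the query $s=2$ has the solution $\{ux,vy,zw\}$, while run $4$ still holds only $vz$. The two runs had the same size, but they covered different vertices.

\section{Main results}

We first fix an upper bound $m$ on the optimum and allow an additive error proportional to $m$. In Section~\ref{sec:general} we remove the additive error by trying several values of $m$.

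\subsection{Algorithm for a bounded optimum}

Fix $\delta\in(0,1)$, and put
\[
h=\lceil \delta^{-2}\rceil,\qquad K=2^{h+1}-1 .
\]
Suppose that we are given subsets $F_c$ of a finite set $Z$ of slots. For a nonempty set $A$ of indices and $z\in Z$, let $y_A(z)$ be the fraction of the indices $a\in A$ with $z\in F_a$. The \emph{excess} of $A$ over $B$ is
\begin{equation}\label{eq:excess}
D(A,B)=\int_0^1\rho\Big(\{z\in Z:y_A(z)>\theta+\delta\}\ \Big|\ \{z\in Z:y_B(z)>\theta\}\Big)\,d\theta .
\end{equation}
It is small when each level set of $y_A$ is nearly spanned by a slightly lower level set of $y_B$. The integrand is a step function, so the excess can be computed by independence queries on $Z$.

\begin{lemma}\label{lem:stable}
Let $F_1,\dots,F_K$ be sets of rank at most $R$ in a matroid on a finite set $Z$. There are nonempty sets of indices $A,B$ and an index $c$ with $\max A<c<\min B$ and $D(A,B)\le\delta R$.
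\end{lemma}

The algorithm maintains a set $C$ of starting times, called \emph{checkpoints}, together with their runs. Each checkpoint $c$ has a \emph{team} $B_c$ of runs that start at time $c$ or later. The team answers the queries for which $c$ is the next checkpoint. A run stays in memory as long as it is a checkpoint or belongs to a team. Each nonempty $T\subseteq C$ also has a set $H_T$ of witness slots, which are stored with their elements.

\begin{algorithm}[H]
\caption{Averaged Greedy with capacity $m\ge1$}\label{alg:AG}
\begin{itemize}
\item \emph{Arrival of $e_t$:}
\begin{enumerate}
\item Add $t$ to $C$, with team $B_t=\{t\}$. Set $H_T=\emptyset$ for every $T\subseteq C$ that contains $t$.
\item Give $e_t$ to every run in memory that holds at most $m$ elements.
\item If the run of some checkpoint holds more than $m$ elements, delete the latest such checkpoint and all earlier checkpoints.
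\item For each slot $x$ of $e_t$ and each nonempty $T\subseteq C$ with $x\in\bigcap_{c\in T}F_c(t)$, add $x$ to $H_T$ if $H_T$ stays independent.
\item If $|C|=K$, let $Z=\bigcup_T H_T$ and consider the sets $F_c(t)\cap Z$ for $c\in C$. Find nonempty $A,B\subseteq C$ and $c\in C$ with
\[
\max A<c<\min B\qquad\text{and}\qquad D(A,B)\le\delta km .
\]
Delete $c$, and replace the team of the next checkpoint after $c$ by $B$.
\end{enumerate}
Deleting a checkpoint $c$ also discards its team and every $H_T$ with $c\in T$.
\item \emph{Query $s$:} Let $c$ be the first checkpoint with $c\ge s$. Return the largest set held by a run of $B_c$.
\end{itemize}
\end{algorithm}

After Step 3, every checkpoint has $\rho(F_c(t))\le km$. Lemma~\ref{lem:stable} therefore shows that Step 5 always succeeds, so $|C|\le K$ at all times. Neither Step 3 nor Step 5 deletes the checkpoint $t$, so every query has a next checkpoint. The runs of $B_c$ start no earlier than $c$, so every answer is a feasible subset of $\{e_s,\dots,e_t\}$.

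\begin{proposition}\label{prop:additive}
Algorithm~\ref{alg:AG} stores at most $K(K+1)(m+1)+2^Kkm$ elements besides the arriving one. If $\OPT(s,t)\le m$, then the size $\ALG$ of its answer to the query $s$ at time $t$ satisfies
\[
\OPT(s,t)\le k\cdot\ALG+2k\delta m .
\]
\end{proposition}

The proof, in Section~\ref{sec:prop}, gives each slot of an optimal solution a dual value. An element that arrived before Step 5 is valued by the runs of $A$, as they stood on its arrival. An element that arrived afterwards is valued by the runs of $B$, as they stand at the time of the query. By (G2) these values nearly cover the solution. The witnesses show that their total exceeds the cost of the certificate of $B$ by at most $D(A,B)$.

\subsection{Arbitrary optimum}\label{sec:general}

Given $\eps\in(0,1]$ and $r\ge1$, set $\delta=\eps/(8k^2)$. Run Algorithm~\ref{alg:AG} in parallel for $m=1,2,4,\dots,2^{\lceil\log_2 r\rceil}$, and return the largest of the answers.

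\begin{theorem}\label{th:main}
For every $k$-matchoid, and in particular for the intersection of any $k$ matroids, this algorithm is a deterministic $(k+\eps)$-approximation with bound $r$. It stores at most $2^{2^{O(k^4/\eps^2)}}\cdot r$ elements, independently of the lengths of the stream and of the window.
\end{theorem}

For fixed $k$ and $\eps$, each arrival takes a number of oracle calls that is polynomial in $r$.

\section{Analysis}

We prove Proposition~\ref{prop:additive}, then Lemma~\ref{lem:stable}, which does not depend on the algorithm, and finally Theorem~\ref{th:main}.

\subsection{Proof of Proposition \ref{prop:additive}}\label{sec:prop}

We start with what the witnesses remember.

\begin{claim}\label{cl:witness}
After Step 4 at time $t$, the following hold for every nonempty $T\subseteq C$.
\begin{enumerate}
\item $H_T$ is independent and is contained in $F_c(t)$ for every $c\in T$.
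\item If $\max T\le j\le t$ and a slot $x$ of $e_j$ lies in $\bigcap_{c\in T}F_c(j)$, then $x\in\spn(H_T)$.
\end{enumerate}
\end{claim}

\begin{proof}
A slot enters $H_T$ only if it keeps $H_T$ independent and lies in the flats of all the runs of $T$. These flats grow by (G1), which gives the first part. A deleted checkpoint never returns, so $T\subseteq C$ held in Step 4 at every time $j$ between $\max T$ and $t$. At time $j$ the slot $x$ was either added to $H_T$ or already spanned by it, and $H_T$ has not lost a slot since.
\end{proof}

The memory bound follows. There are at most $2^K$ witness sets, each of size at most $km$. There are at most $K$ checkpoints, each with a team of at most $K$ runs, and no run holds more than $m+1$ elements.

The next claim says that the team chosen in Step 5 remains good forever.

\begin{claim}\label{cl:team}
Suppose that Step 5 chooses $A$ and $B$ at time $t$. If $\max A<s\le\min B$, $t'\ge t$ and $\OPT(s,t')\le m$, then
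\[
\OPT(s,t')\le k\max_{b\in B}|G_b(t')|+2k\delta m .
\]
\end{claim}

\begin{proof}
Let $Z$, $y_A$ and $y_B$ be as in Step 5 at time $t$. For any slot $x$ of $e_1,\dots,e_{t'}$, let $y'(x)$ be the fraction of the runs $b\in B$ with $x\in F_b(t')$. For $\theta\in[0,1]$ put
\[
X_\theta=\{z\in Z:y_A(z)>\theta+\delta\},\qquad
Y_\theta=\{z\in Z:y_B(z)>\theta\},\qquad
Y'_\theta=\{x:y'(x)>\theta\}.
\]
By (G1), $Y_\theta\subseteq Y'_\theta$.

Let $O\subseteq\{e_s,\dots,e_{t'}\}$ be feasible, of size $\OPT(s,t')$. Call $e_j\in O$ \emph{old} if $j\le t$ and \emph{new} otherwise. For a slot $x$ of an old element $e_j$, let $T(x)=\{a\in A:x\in F_a(j)\}$. Define a value on the slots of $O$ by
\[
u(x)=
\begin{cases}
\max\{0,\ |T(x)|/|A|-\delta\} & \text{if $x$ is a slot of an old element},\\
y'(x) & \text{if $x$ is a slot of a new element}.
\end{cases}
\]

First, the values nearly cover $O$. An old element arrives after every run of $A$ has started. By (G2), each $a\in A$ belongs to $T(x)$ for one of its at most $k$ slots $x$. The values of its slots therefore add up to at least $1-k\delta$. A new element arrives after every run of $B$ has started, so by (G2) and (G1) the values of its slots add up to at least $1$. Hence
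\begin{equation}\label{eq:cover}
(1-k\delta)|O|\le\sum_{x\in\widehat O}u(x)=\int_0^1\big|\{x\in\widehat O:u(x)>\theta\}\big|\,d\theta .
\end{equation}

Second, we bound the integrand. Let $x\in\widehat O$ have $u(x)>\theta$. If $x$ belongs to a new element, then $x\in Y'_\theta$. If it belongs to an old element, then $|T(x)|/|A|>\theta+\delta$, and in particular $T(x)$ is nonempty. By Claim~\ref{cl:witness}, $x$ is spanned by $H_{T(x)}$, and every $z\in H_{T(x)}$ has $y_A(z)\ge|T(x)|/|A|$. Thus $x\in\spn(X_\theta)$. Since $\widehat O$ is independent,
\[
\big|\{x\in\widehat O:u(x)>\theta\}\big|
\le\rho(X_\theta\cup Y'_\theta)
=\rho(Y'_\theta)+\rho(X_\theta\mid Y'_\theta)
\le\rho(Y'_\theta)+\rho(X_\theta\mid Y_\theta),
\]
where the last step is submodularity.

Finally, we integrate. The second term gives $D(A,B)\le\delta km$. For the first term, \eqref{eq:layers} provides an independent set $J$ with
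\[
\int_0^1\rho(Y'_\theta)\,d\theta=\sum_{x\in J}y'(x)
=\frac1{|B|}\sum_{b\in B}|J\cap F_b(t')|
\le k\max_{b\in B}|G_b(t')| .
\]
Substituting in \eqref{eq:cover} and using $k\delta|O|\le k\delta m$ proves the claim.
\end{proof}

We now show by induction on $t$ that the following invariant holds once $e_t$ has been processed.
\begin{quote}
Let $s\le t$, and let $c$ be the first checkpoint with $c\ge s$. For every $t'\ge t$ with $\OPT(s,t')\le m$, the current team of $c$ satisfies
$\OPT(s,t')\le k\max_{b\in B_c}|G_b(t')|+2k\delta m$.
\end{quote}
Only Steps 1, 3 and 5 change checkpoints or teams.

Step 1 gives the query $s=t$ the team $\{t\}$, and $\OPT(t,t')\le k|G_t(t')|$. It does not affect the queries $s<t$, because $t-1$ is still a checkpoint.

If Step 3 deletes the next checkpoint of $s$, then a run that started at time $s$ or later holds more than $m$ elements. In that case $\OPT(s,t')>m$ for all $t'\ge t$, and there is nothing to prove for $s$.

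In Step 5, let $c^-$ and $c^+$ be the checkpoints just before and just after the deleted one. Only the queries with $c^-<s\le c^+$ change team, and their new team is $B$. Since $\max A\le c^-$ and $c^+\le\min B$, Claim~\ref{cl:team} applies to all of them. This step makes no use of their former teams, which is why the error does not accumulate.

To conclude, apply the invariant with $t'=t$. When $\OPT(s,t)\le m$, no run of $B_c$ has exceeded $m$ elements. Step 2 has therefore never withheld an element from these runs, and each $b\in B_c$ holds exactly $G_b(t)$. \qed

\subsection{Proof of Lemma \ref{lem:stable}}

For $y:Z\to[0,1]$, define its \emph{energy} by
\[
\Phi(y)=\max_{J\text{ independent}}\ \sum_{z\in J}y(z)^2=\int_0^1 2\tau\,\rho(\{y>\tau\})\,d\tau .
\]
The second expression is \eqref{eq:layers} applied to $y^2$. An independent set contains at most $R$ members of each $F_a$, and $y_A^2\le y_A$. Hence $0\le\Phi(y_A)\le R$ for every $A$.

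The energy lost by averaging two blocks controls the excess of one over the other.

\begin{claim}\label{cl:parallelogram}
For all nonempty sets of indices $A$ and $B$,
\[
\delta\cdot D(A,B)\le\eta(A,B):=\frac{\Phi(y_A)+\Phi(y_B)}2-\Phi\Big(\frac{y_A+y_B}2\Big).
\]
\end{claim}

\begin{proof}
Let $J$ be an independent set that attains $\Phi((y_A+y_B)/2)$, and put
\[
\alpha=\Phi(y_A)-\sum_{z\in J}y_A(z)^2,\qquad
\beta=\Phi(y_B)-\sum_{z\in J}y_B(z)^2,\qquad
Q=\sum_{z\in J}\big(y_A(z)-y_B(z)\big)^2 .
\]
All three are nonnegative. The identity $\frac{p^2+q^2}2-(\frac{p+q}2)^2=\frac{(p-q)^2}4$, summed over $J$, gives
\begin{equation}\label{eq:eta}
\eta(A,B)=\frac{\alpha+\beta}2+\frac Q4\ \ge\ \frac\alpha2+\frac Q4 .
\end{equation}

Write $X_\theta=\{y_A>\theta+\delta\}$ and $Y_\theta=\{y_B>\theta\}$. To span $X_\theta$ from $Y_\theta$, first add the members of $J\cap X_\theta$ that are missing from $Y_\theta$, and then extend $J\cap X_\theta$ to a basis of $X_\theta$. This shows that
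\begin{equation}\label{eq:split}
\rho(X_\theta\mid Y_\theta)\le\big|(J\cap X_\theta)\setminus Y_\theta\big|+\big(\rho(X_\theta)-|J\cap X_\theta|\big).
\end{equation}

A member $z$ of $J$ is counted in the first term only when $y_B(z)\le\theta<y_A(z)-\delta$. Since $\max\{0,d-\delta\}\le d^2/(4\delta)$ for every real $d$, the integral of the first term over $\theta$ is at most $Q/(4\delta)$.

For the second term, let $g(\tau)=\rho(\{y_A>\tau\})-|J\cap\{y_A>\tau\}|$. Then $g\ge0$, $g(\tau)=0$ for $\tau\ge1$, and $\alpha=\int_0^1 2\tau g(\tau)\,d\tau$. The integral of the second term is therefore
\[
\int_\delta^1 g(\tau)\,d\tau\le\frac1{2\delta}\int_0^1 2\tau g(\tau)\,d\tau=\frac{\alpha}{2\delta}.
\]
Integrating \eqref{eq:split} and comparing with \eqref{eq:eta} completes the proof.
\end{proof}

There are $2^h$ odd indices in $\{1,\dots,K\}$. For $0\le\ell\le h$, divide them into consecutive blocks of $2^\ell$ odd indices, and let $\Phi_\ell$ be the mean of $\Phi(y_A)$ over these blocks $A$. Every $\Phi_\ell$ lies in $[0,R]$, so $\Phi_\ell-\Phi_{\ell+1}\le R/h$ for some $\ell<h$.

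A block of level $\ell+1$ consists of a left half $A$ and a right half $B$ of level $\ell$, and $y_{A\cup B}=(y_A+y_B)/2$. Thus $\Phi_\ell-\Phi_{\ell+1}$ is the mean of $\eta(A,B)$ over these pairs, and some pair has $\eta(A,B)\le R/h$. By Claim~\ref{cl:parallelogram},
\[
D(A,B)\le\frac R{h\delta}\le\delta R .
\]
The even index $c=\max A+1$ lies strictly between $A$ and $B$. \qed

\subsection{Proof of Theorem \ref{th:main}}

Write $\OPT=\OPT(s,t)$ and assume $1\le\OPT\le r$, the case $\OPT=0$ being trivial. One of the capacities satisfies $\OPT\le m<2\,\OPT$. For that capacity, Proposition~\ref{prop:additive} gives
\[
\OPT\le k\cdot\ALG+4k\delta\,\OPT=k\cdot\ALG+\frac\eps{2k}\,\OPT .
\]
Since $1/(1-x)\le1+2x$ for $0\le x\le1/2$, it follows that $\OPT\le(k+\eps)\ALG$. The capacities add up to less than $4r$, and $K=2^{O(k^4/\eps^2)}$. The memory bound follows from Proposition~\ref{prop:additive}. \qed

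\section{Extensions: Weighted elements}\label{sec:weighted}

We now consider the intersection of two matroids $M_1,M_2$, where each element $e$ arrives with a weight $w(e)$. Approximation ratios refer to total weight. The parameter $r$ still bounds the \emph{size} of the feasible sets in the queried window. We write $\OPT_w(X)$ for the largest weight of a feasible subset of $X$. The two steps below follow \citet{DG26}.

\subsection{Small integer weights}

Suppose that the weights lie in $\{0,1,\dots,U\}$. Replace $e$ by the copies $(e,1),\dots,(e,w(e))$. The \emph{first layer} of $(e,j)$ is $j$, and its \emph{second layer} is $w(e)+1-j$. A set of copies is independent in $M_1^*$ if, for each $\ell$, the elements of its copies with first layer $\ell$ are independent in $M_1$. The matroid $M_2^*$ is defined in the same way from $M_2$ and the second layers. Each $M_i^*$ is a direct sum of restrictions of $M_i$, so its oracle can be simulated by storing every copy with its element.

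\begin{claim}\label{cl:unfold}
For every finite set $X$, the largest set of copies of elements of $X$ that is independent in both $M_1^*$ and $M_2^*$ has size $\OPT_w(X)$.
\end{claim}

\begin{proof}
Taking all the copies of an optimal solution gives a set of that size.

For the converse we use the total dual integrality of matroid intersection \citep{Edm70}; see \citet[Chapter 41]{Sch03}. It provides nonnegative integer functions $w_1,w_2$ on $X$ with $w_1+w_2\ge w$ and $\mu_1+\mu_2\le\OPT_w(X)$, where $\mu_i$ is the largest $w_i$-weight of a subset of $X$ that is independent in $M_i$.

Every copy $(e,j)$ has its first layer at most $w_1(e)$ or its second layer at most $w_2(e)$. Otherwise $w(e)+1\ge w_1(e)+w_2(e)+2$, which is impossible. In a set that is independent in $M_1^*$, the number of copies of the first kind in layer $\ell$ is at most the $M_1$-rank of $\{w_1\ge\ell\}$. By \eqref{eq:layers}, these ranks add up to $\mu_1$. In the same way, a set that is independent in $M_2^*$ has at most $\mu_2$ copies of the second kind.
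\end{proof}

\begin{proposition}\label{prop:small}
For weights in $\{0,\dots,U\}$ there is a deterministic $(2+\eps)$-approximation with bound $r$ that stores at most $2^{2^{O(1/\eps^2)}}\cdot rU$ elements.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:main}, with $k=2$ and bound $rU$, to the stream of copies. Pad the copies of each element with loops, so that each element occupies exactly $U$ positions. The query $s$ then becomes the query $(s-1)U+1$. By Claim~\ref{cl:unfold}, the optimum of this query is the weighted optimum of the window, which is at most $rU$.

Let $S$ be the set of copies returned, and let $X$ be the set of their elements. These elements are stored and lie in the window. Return a feasible subset of $X$ of maximum weight. By Claim~\ref{cl:unfold} again, its weight is at least $|S|$.
\end{proof}

\subsection{Arbitrary weights}

\begin{theorem}\label{th:weighted}
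For the intersection of two matroids with weights in $[1,W]$, there is a deterministic $(2+\eps)$-approximation with bound $r$ that stores at most $2^{2^{O(1/\eps^2)}}\cdot r\log(2W)$ elements.
\end{theorem}

\begin{proof}
Let $\gamma=\lceil1/\eps\rceil+1$. For each integer $j$ with $2-\gamma\le j\le\log_\gamma W$, let \emph{class $j$} consist of the elements with $\gamma^j\le w(e)<\gamma^{j+\gamma-1}$. There are $O(\gamma+\log W)$ classes.

For each class, run the algorithm of Proposition~\ref{prop:small} with $U=\gamma^\gamma$. Give the elements of the class the weights $\lfloor w(e)/\gamma^{j-1}\rfloor$, and all other elements the weight $0$. This uses the stated amount of memory. Rounding loses at most a $1/\gamma$ fraction of each weight in the class. So for any query we obtain a feasible subset $S_j$ of class $j$ with
\[
w(S_j)\ge\frac{1-1/\gamma}{2+\eps}\,\OPT_j ,
\]
where $\OPT_j$ is the weighted optimum of class $j$ in the window.

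Fix a residue $\sigma$ modulo $\gamma$. The classes $j\equiv\sigma$ are disjoint. Scan their sets $S_j$ from the heaviest class to the lightest, accepting each element that keeps the accepted set feasible, and call the result $I$. The algorithm returns the heaviest $I$ over all $\sigma$.

Let $I_j$ and $I_{>j}$ be the parts of $I$ in class $j$ and in the heavier classes. A rejected element of $S_j$ is spanned by $I_j\cup I_{>j}$ in $M_1$ or in $M_2$. In each matroid, $S_j$ is independent and contains $I_j$, so that span contains at most $|I_{>j}|$ elements of $S_j\setminus I_j$. Hence at most $2|I_{>j}|$ elements of $S_j$ are rejected.

An element of class $j+d\gamma$, with $d\ge1$, weighs at least $\gamma^d$ times as much as any element of class $j$. The total rejected weight is therefore at most $2w(I)\sum_{d\ge1}\gamma^{-d}$, and
\[
\sum_{j\equiv\sigma}w(S_j)\le\frac{\gamma+1}{\gamma-1}\,w(I).
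\]

Every element lies in a class $j\equiv\sigma$ for exactly $\gamma-1$ of the $\gamma$ residues. So for some $\sigma$, the sum $\sum_{j\equiv\sigma}\OPT_j$ is at least $1-1/\gamma$ times the weighted optimum of the window. The ratio is at most $(2+\eps)(1+\eps)^2(1+2\eps)=2+O(\eps)$, and rescaling $\eps$ proves the theorem.
\end{proof}

\section{Examples}\label{sec:examples}

We first discuss how far the ratio and the memory could be improved. We then give two examples that explain why the algorithm compares averages.

\subsection*{Lower bounds}

\citet{AJX26} prove that no single-pass algorithm with $n\cdot\mathrm{polylog}(n)$ bits of memory approximates maximum matching within a constant factor smaller than $2$, even with constant probability. Matching is a $2$-matchoid problem with $r\le n/2$, and the query $s=1$ asks for a solution in the whole stream. The factor $2$ in Theorem~\ref{th:main} is therefore the best possible for $2$-matchoids in this amount of memory.

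For fixed $\eps$, the memory in Theorems~\ref{th:main} and~\ref{th:weighted} is optimal up to a constant factor.

\begin{claim}
Let $\alpha\ge1$ and $p=1+\lfloor\log_{2\alpha}W\rfloor$. A deterministic $\alpha$-approximation with bound $r$ for weights in $[1,W]$, whose answers consist of stored elements, must store at least $pr/(2\alpha)$ elements on some stream.
\end{claim}

\begin{proof}
Let both matroids be uniform of rank $r$. The stream consists of $p$ blocks of $r$ elements, and the elements of block $i$ have weight $w_i=(2\alpha)^{p-i}$. At the end of the stream, the query that starts at block $i$ has optimum $rw_i$, so the answer weighs at least $rw_i/\alpha$. Later blocks contribute at most $rw_i/(2\alpha)$ to it. Thus at least $r/(2\alpha)$ elements of each block are stored.
\end{proof}

The same holds for a window of fixed length $pr$, since appending loops moves the start of the window to each block in turn.

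\subsection*{Comparing two runs}

\begin{claim}
There is a $k$-matchoid stream with times $a<s<b<t$ such that $|G_a(b)|=|G_b(b)|$ and $\OPT(s,t)=(2k-1)|G_b(t)|$.
\end{claim}

\begin{proof}
Consider matchings in a $k$-uniform hypergraph, for $k\ge2$. The first edge is $\{v_1,\dots,v_k\}$. Next come $k$ edges, one through each $v_i$, whose other vertices are new. Edge number $b=k+2$ is $\{v_1,z_2,\dots,z_k\}$, where the $z_i$ are new. Last come $k-1$ edges, one through each $z_i$, whose other vertices are new. Take $a=1$, $s=2$ and $t=2k+1$. At time $b$, runs $a$ and $b$ each hold one edge, and run $b$ accepts nothing afterwards. The $2k-1$ edges other than $e_1$ and $e_b$ are disjoint.
\end{proof}

Comparing two certificates, rather than two sizes, is also not enough, because no two of them need be close.

\begin{claim}
For every $K$, there are sets $F_1,\dots,F_K$ of rank $R$ in a matroid such that $D(\{a\},\{b\})=(1-\delta)R/2$ for all $a\ne b$.
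\end{claim}

\begin{proof}
Take the free matroid on $\{0,1\}^K$ and $F_i=\{z:z_i=1\}$, so that $R=2^{K-1}$. The integrand in \eqref{eq:excess} equals $|F_a\setminus F_b|=R/2$ for $\theta<1-\delta$, and equals $0$ otherwise.
\end{proof}

\section{Conclusion}

For any fixed number of matroids, the guarantee of greedy survives the expiration of elements, up to an additive $\eps$ in the ratio and a constant factor in memory. The same holds for the factor $2$ in the weighted intersection of two matroids, at the necessary cost of a factor $\log W$ in memory.

The constant in the memory bound is very large. One exponential in $1/\eps$ comes from the number of checkpoints in Lemma~\ref{lem:stable}, and the other from keeping witnesses for every set of checkpoints. We do not know whether either is necessary. Our weighted result covers only two matroids, because Claim~\ref{cl:unfold} relies on the integrality of their intersection. We also make no claim that the ratio $k$ is optimal for $k\ge3$.

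\end{document}
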